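\documentclass[12pt,reqno]{amsart}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{amssymb}

\newcommand{\Real}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\rank}{rank}
\newtheorem{Thr}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}

\begin{document}

\title{Eigenvalue location without a decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cograph, clique-width, rank-width, congruence, eigenvalue}
\subjclass{05C50, 05C85, 15A18}

\begin{abstract}
Let $M$ be a real symmetric matrix of order $n$ with $m$ nonzero entries and rank-width at most $k$, such as the adjacency matrix of a graph of clique-width $k$. After $O(m+k^8n\log^{10}n)$ steps of randomized preprocessing, whose only input is the list of entries, we find a diagonal matrix congruent to $M+xI$ in $O(n)$ time and space for each $x\in\Real$, with a constant independent of $k$. Applications include counting the eigenvalues in an interval, computing the characteristic polynomial, and finding a rank-decomposition of width $O(k^2)$.
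\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $M$ be a symmetric matrix over a field $\F$, with rows and columns indexed by a set $V$ of $n\ge2$ \emph{vertices}, and with $m$ nonzero entries. We write $M[X,Y]$ for the submatrix with rows $X$ and columns $Y$. The \emph{cut-rank} of $S\subseteq V$ is $\rho(S)=\rank M[S,V\setminus S]$. A \emph{decomposition} of a set $W$ is a rooted tree whose leaves are the elements of $W$ and whose interior nodes have two children. The set of leaves below a node $t$ is denoted by $W_t$. The \emph{width} of a decomposition of $V$ is $\max_t\rho(V_t)$, and the least possible width is the \emph{rank-width} of $M$ \cite{OS}. Two symmetric matrices are \emph{congruent} if they have the form $M$ and $P^TMP$ with $P$ nonsingular.

For real $M$, the signs in a diagonal matrix congruent to $M+xI$ tell how many eigenvalues of $M$ lie on each side of $-x$. Jacobs, Trevisan and Tura \cite{JTT} computed such a diagonal matrix in $O(n)$ time and space when $M$ is the adjacency matrix of a cograph given by its cotree. The cotree can be found in $O(n+m)$ time \cite{CPS}, so their method needs nothing but the graph.

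F\"urer, Hoppen, Jacobs and Trevisan \cite{FHJT} extended the algorithm to graphs of clique-width $k$. They use $k^{O(1)}n$ time for each $x$, and they require a $k$-expression as part of the input. For a matrix given with a tree decomposition of width $k$ and $O(n)$ nodes, the bound $O(k^2n)$ of F\"urer, Hoppen and Trevisan \cite{FHT} was improved by Solomonik \cite{Sol} to $O(k^{\omega-1}n)$, where $\omega>2$ is an exponent for matrix multiplication.

Requiring a tree decomposition is harmless, since one of width $O(k^2)$ can be found in $O(k^7n\log n)$ time \cite{FLPSW}. Requiring a $k$-expression is much more serious. The known methods for finding one go through rank-width, take time exponential in $k$, and may return exponentially many labels \cite{OS}. The best dependence on the size of the graph is the bound $F(k)\,n^{1+o(1)}+O(m)$ of Korhonen and Soko{\l}owski \cite{KS}, where $F$ is at least doubly exponential. For real matrices, Korhonen and Oum \cite{KO} find an optimal decomposition in $2^{O(k^2)}n^{O(1)}$ time. Choi, Korhonen and Oum \cite{CKO} find an approximate one in quadratic time if both $k$ and the number of distinct entries are bounded.

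In this paper we remove the requirement. Our main result, Theorem~\ref{thr:main}, applies to every real symmetric matrix $M$, given only by its nonzero entries. If $M$ has rank-width at most $k$, a randomized computation of
$$
O(m+k^8n\log^{10}n)
$$
steps produces $2n$ numbers from which $M+xI$ can be diagonalized in $O(n)$ time and space, for any $x$. The last bound is the one known for cographs, and its constant does not involve $k$. The algorithm is not told $k$.

The matrices covered go well beyond those in \cite{FHJT}. Vertices with the same label in a subexpression have the same neighbors outside it, so the adjacency matrix of a graph of clique-width $k$ has rank-width at most $k$ over every field. Any matrix whose graph has treewidth $k$ has rank-width $O(k)$, although the clique-width can be exponential in $k$ \cite{CR}. The method also finds a decomposition of width $O(k^2)$ within the same time (Theorem~\ref{thr:width}). As far as we know, no algorithm polynomial in both $n$ and $k$ was known to achieve width $k^{O(1)}$, even for graphs.

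The result has limitations. We have not removed the randomness or the logarithmic factors from the preprocessing, which is linear only when $m\ge k^8n\log^{10}n$. If a $k$-expression is supplied and a single $x$ is of interest, the algorithm of \cite{FHJT} remains faster. As in \cite{JTT,FHJT}, a field operation counts as one step, and we make no claim about bit complexity or rounding errors.

The main new step finds a balanced cut of rank $O(k^2)$ by a random walk on the column bases of a matrix. Each move is a shortest-path exchange of the kind used in matroid intersection \cite[Ch.~41]{Schr}. Using square-root random fluctuations to expose a small cut is an idea of Svitkina and Fleischer \cite{SF}, whose approximation ratio for submodular balanced cuts is $O(\sqrt{n/\log n})$. Other borrowed tools are credited where they appear.

The paper is arranged as follows. Section~\ref{sec:cotrees} describes a linear version of the cotree. Section~\ref{sec:split} presents the random walk, and Section~\ref{sec:build} uses it to construct a cotree from the entries of $M$. The diagonalization algorithm is in Section~\ref{sec:diag}. We apply the results to eigenvalue location in Section~\ref{sec:locating} and to rank-width in Section~\ref{sec:width}.

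\section{Linear cotrees and rank}
\label{sec:cotrees}

Throughout, $k\ge1$ is an upper bound on the rank-width of $M$, and
$$
\kappa=256k^2,\qquad h=\lceil\log_{12/11}n\rceil,\qquad w_0=\kappa h .
$$
These numbers appear only in the analysis. An operation on $O(\log n)$-bit words, including drawing a random integer, counts as one step. \emph{With high probability} means with probability at least $1-n^{-c}$, where $c$ is any prescribed constant, on which the implied constants may depend. Each randomized subroutine is called polynomially often, with fresh random choices, so its failure probabilities may be added.

We use rank-width only through the following standard fact.

\begin{Lem}
\label{lem:balanced}
For every $Q\subseteq V$ with $|Q|\ge2$ there is $S\subseteq V$ with $\rho(S)\le k$ and $|Q|/3\le|S\cap Q|\le2|Q|/3$.
\end{Lem}
\begin{proof}
Descend from the root of an optimal decomposition, always entering a child with the most elements of $Q$. Take $S=V_t$ for the first node $t$ with $|V_t\cap Q|\le 2|Q|/3$.
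\end{proof}

Our representation of matrices is a variant of the hierarchical formats of numerical analysis \cite{Hack} and of the graph operations in \cite{CK}.

\begin{Def}
Let $N$ be a square matrix indexed by $W\subseteq V$, not necessarily symmetric. A \emph{linear cotree} of \emph{dimension} $w$ for $N$ consists of a decomposition of $W$, the diagonal of $N$, a matrix $Z$ with $w$ columns and rows indexed by $W$, and a $w\times w$ matrix $C_{ab}$ for each ordered pair $(a,b)$ of sibling nodes, such that
\begin{equation}
\label{eq:cotree}
N[W_a,W_b]=Z_aC_{ab}Z_b^T .
\end{equation}
Here $Z_t$ consists of the rows of $Z$ indexed by $W_t$.
\end{Def}

We usually just say \emph{cotree}. A cotree is \emph{compact} if it has height at most $h$ and dimension at most $w_0$. It is \emph{admissible} if it has height at most $h+1$ and dimension at most $3w_0$.

\begin{Ex}
A binary cotree of a cograph is a linear cotree of dimension one for the adjacency matrix. Take $Z$ to be a column of ones, with $C_{ab}=1$ under a join and $C_{ab}=0$ under a union.
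\end{Ex}

\begin{Lem}
\label{lem:ops}
Suppose $N$ is given by an admissible cotree.
\begin{enumerate}
\item[(a)] In $O(|W|w_0^2)$ time we obtain a cotree for $N^T$, or for a given principal submatrix of $N$, with no larger height or dimension.
\item[(b)] Suppose the cotree is compact. Pad $N$ with zeros to an index set $W'$ with $W\subseteq W'\subseteq V$, and let $P,P'$ have rows indexed by $W'$ and $r\le w_0$ columns. In $O(|W'|w_0^2)$ time we obtain an admissible cotree for $N+PP'^T$.
\end{enumerate}
\end{Lem}
\begin{proof}
For $N^T$, replace $C_{ab}$ by $C_{ba}^T$. For a principal submatrix, delete the subtrees without wanted leaves and suppress the nodes left with one child. To pad, put the old tree and a balanced tree on $W'\setminus W$ under a new root, with all new data zero. To add $PP'^T$, replace $Z$ by $[Z\ P\ P']$, replace each $C_{ab}$ by $C_{ab}\oplus\left[\begin{smallmatrix}0&I\\0&0\end{smallmatrix}\right]$, and update the diagonal.
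\end{proof}

In the matrix $[I\ N]$, a vertex $v$ \emph{owns} column $v$ of $I$ and column $v$ of $N$. A cotree lets us maintain the rank of a changing set of these columns.

\begin{Lem}
\label{lem:summary}
Let $N$ have a cotree of dimension $w\ge1$, and let $Y$ be a set of columns of $[I\ N]$. Each node $t$ has a \emph{summary} that depends on $Y$ only through the columns owned by $W_t$. It is computed in $O(w^3)$ time, directly at a leaf and from the summaries of the children otherwise. The summary at the root gives the rank of $Y$ in $O(w^3)$ time.
\end{Lem}
\begin{proof}
Let $\Omega_t$ be the space of triples $(y,z,\alpha)\in\F^{W_t}\times\F^{W_t}\times\F^w$ with
$$
y+N[W_t,W_t]\,z+Z_t\alpha=0
$$
in which the coordinates of $(y,z)$ corresponding to columns outside $Y$ vanish. Define $\pi_t(y,z,\alpha)=(\alpha,Z_t^Tz)$ on $\Omega_t$. The summary is a basis of $\Lambda_t=\pi_t(\Omega_t)\subseteq\F^{2w}$, together with $\nu_t=\dim\ker\pi_t$. At a leaf this is a computation in $w+2$ unknowns.

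Let $t$ have children $a,b$, and put
$$
\Gamma=\{(\alpha,\beta_a,\beta_b)\in\F^{3w}:\ (\alpha+C_{ab}\beta_b,\beta_a)\in\Lambda_a,\ \ (\alpha+C_{ba}\beta_a,\beta_b)\in\Lambda_b\}.
$$
Split $y$ and $z$ into their parts on $W_a$ and $W_b$, and set $\beta_a=Z_a^Tz_a$ and $\beta_b=Z_b^Tz_b$. By (\ref{eq:cotree}), $(y,z,\alpha)\in\Omega_t$ if and only if
$$
(y_a,z_a,\alpha+C_{ab}\beta_b)\in\Omega_a\quad\text{and}\quad(y_b,z_b,\alpha+C_{ba}\beta_a)\in\Omega_b .
$$
So $(y,z,\alpha)\mapsto(\alpha,\beta_a,\beta_b)$ maps $\Omega_t$ onto $\Gamma$, with kernel isomorphic to $\ker\pi_a\oplus\ker\pi_b$. Hence
$$
\Lambda_t=\{(\alpha,\beta_a+\beta_b):(\alpha,\beta_a,\beta_b)\in\Gamma\},\qquad
\nu_t=\nu_a+\nu_b+\dim\Gamma-\dim\Lambda_t ,
$$
and Gaussian elimination finds both in $O(w^3)$ time. At the root, the linear dependencies among $Y$ are the elements of $\Omega_t$ with $\alpha=0$. They form a space of dimension $\nu_t+\dim\{\beta:(0,\beta)\in\Lambda_t\}$.
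\end{proof}

\begin{Lem}
\label{lem:factor}
Given an admissible cotree for $N$ and sets $X,Y\subseteq W$, we can find a column basis of $N[X,Y]$ in $O(|W|hw_0^3)$ time. We can also write $N[X,Y]=PP'^T$, where $P,P'$ have $r=\rank N[X,Y]$ columns, and the same time bound holds if $r\le w_0$.
\end{Lem}
\begin{proof}
The columns $W\setminus X'$ of $I$ and the columns $Y'$ of $N$ together have rank $|W\setminus X'|+\rank N[X',Y']$. Changing $X'$ or $Y'$ by one vertex affects only the summaries on one path to the root, so this rank can be updated in $O(hw_0^3)$ time. Greedily choose a column basis $Y_0$ of $N[X,Y]$, and then a row basis $X_0$ of $N[X,Y_0]$. Now
$$
N[X,Y]=N[X,Y_0]\;N[X_0,Y_0]^{-1}\,N[X_0,Y],
$$
and (\ref{eq:cotree}) gives each of the $O(|W|r)$ required entries in $O(h+w_0^2)$ time.
\end{proof}

\section{Splitting a matrix}
\label{sec:split}

A \emph{piece} on $W\subseteq V$ is a square matrix indexed by $W$ that agrees with $M$ on some rectangle $X\times Y$, with $X,Y\subseteq W$, and is zero elsewhere. Transposes and principal submatrices of pieces are pieces. For any piece $N$ on $W$ and any $S\subseteq V$,
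\begin{equation}
\label{eq:piece}
\rank N[W\setminus S,W\cap S]\le\rho(S),
\end{equation}
since the matrix on the left is a submatrix of $M[V\setminus S,S]$ padded with zeros.

In this section we are given pieces $N_1,N_2$ on $W$, each with its own admissible cotree, and a \emph{target} $Q\subseteq W$ with $|Q|\ge2$. We want a single cut that has small rank in both pieces and divides $Q$ fairly evenly. Put $N_3=N_1^T$, $N_4=N_2^T$ and
$$
f(S)=\sum_{i=1}^4\rank N_i[W\setminus S,S]\qquad(S\subseteq W).
$$
Then $f(S)=f(W\setminus S)$. Consider the block diagonal matrix
$$
H=[I\ N_1]\oplus[I\ N_2]\oplus[I\ N_3]\oplus[I\ N_4].
$$
Each vertex owns eight columns of $H$. The set $E(S)$ of columns owned by $S$ has rank $4|S|+f(S)$. For a column basis $B$ of $H$, define
$$
\delta_B(S)=|B\cap E(S)|-4|S| .
$$
The basis $B_0$ formed by the four identity blocks has $\delta_{B_0}=0$.

A column $e\notin B$ \emph{uses} $b\in B$ if $b$ has nonzero coefficient when $e$ is expanded in $B$. The digraph $D_B$ on $W$ has an arc $u\to v$, for $u\ne v$, if a column owned by $u$ uses a column owned by $v$.

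\begin{Lem}
\label{lem:delta}
We have $|\delta_B(S)|\le f(S)$ for every $S\subseteq W$. If no arc of $D_B$ leaves $S$, then $\delta_B(S)=f(S)$.
\end{Lem}
\begin{proof}
As $B\cap E(S)$ is independent, $\delta_B(S)\le f(S)$. As $|B|=4|W|$, we also have $-\delta_B(S)=\delta_B(W\setminus S)\le f(W\setminus S)=f(S)$. If no arc leaves $S$, then $B\cap E(S)$ spans $E(S)$, and so has $4|S|+f(S)$ elements.
\end{proof}

Let $u=v_0\to v_1\to\dots\to v_\ell=v$ be a shortest path from $u$ to $v$ in $D_B$. For each $i$ choose $e_i$ owned by $v_{i-1}$ and $b_i$ owned by $v_i$ such that $e_i$ uses $b_i$. To \emph{exchange} along the path is to replace $B$ by
$$
B'=(B\setminus\{b_1,\dots,b_\ell\})\cup\{e_1,\dots,e_\ell\}.
$$
If $u=v$, nothing changes. Write $1_S$ for the indicator function of $S$.

\begin{Lem}
\label{lem:exchange}
The set $B'$ is a basis, and $\delta_{B'}(S)=\delta_B(S)+1_S(u)-1_S(v)$ for all $S\subseteq W$.
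\end{Lem}
\begin{proof}
If $e_i$ used $b_j$ with $j>i$, the arc $v_{i-1}\to v_j$ would shorten the path. So the coefficients of the $b_j$ in the $e_i$ form a triangular matrix with nonzero diagonal, and $B'$ is a basis. The change in $\delta_B(S)$ is the telescoping sum $\sum_i(1_S(v_{i-1})-1_S(v_i))$.
\end{proof}

The procedure in Figure~\ref{fig:walk} makes random exchanges until no strong component holds too much of $Q$. It cannot run for long, because $\delta_B$, evaluated at an unknown good cut, performs an unbiased walk confined to an interval of length $O(k)$.

\begin{figure}[ht]
\begin{tabbing}
xxxx\=xxxx\=xxxx\=\kill
\>\texttt{Walk}$(N_1,N_2,Q)$\\
\>$B\leftarrow B_0$\\
\>\textbf{while} $D_B$ has a strong component $K$ with $|K\cap Q|>5|Q|/6$\\
\>\>choose $u,v\in K\cap Q$ independently and uniformly\\
\>\>exchange along a shortest path from $u$ to $v$\\
\>list the strong components so that no arc goes to a later component\\
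\>\textbf{return} the union $S$ of the shortest initial segment with $|S\cap Q|\ge|Q|/12$
\end{tabbing}
\caption{The random walk.}
\label{fig:walk}
\end{figure}

\begin{Lem}
\label{lem:walk}
The number $\tau$ of iterations of \texttt{Walk} has expectation less than $64k^2$. The returned set satisfies $f(S)\le\tau$ and
\begin{equation}
\label{eq:balance}
|Q|/12\le|S\cap Q|\le11|Q|/12 .
\end{equation}
\end{Lem}
\begin{proof}
By Lemma~\ref{lem:balanced} and (\ref{eq:piece}), there is $S^*\subseteq W$ with $f(S^*)\le4k$ such that $S^*$ and $W\setminus S^*$ each contain at least a third of $Q$. In any iteration, $K$ misses less than a sixth of $Q$. So the fraction $p$ of $K\cap Q$ lying in $S^*$ is between $1/6$ and $5/6$.

Let $\xi_j$ be the value of $\delta_B(S^*)$ after $\min(j,\tau)$ iterations. Condition on any history of $j$ iterations with $\tau>j$. By Lemma~\ref{lem:exchange}, $\xi_{j+1}-\xi_j$ takes each of the values $1$ and $-1$ with probability $p(1-p)\ge5/36$, and is zero otherwise. Therefore
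$$
\mathbb E\,\xi_{j+1}^2-\mathbb E\,\xi_j^2\ge\tfrac5{18}\Pr(\tau>j).
$$
Lemma~\ref{lem:delta} gives $\xi_j^2\le16k^2$. Summing over $j$, we get $\mathbb E\,\tau\le\frac{18}5\cdot16k^2<64k^2$.

No arc leaves the returned set $S$, so $f(S)=\delta_B(S)\le\tau$ by Lemmas~\ref{lem:delta} and~\ref{lem:exchange}. The last component put in $S$ has at most $5|Q|/6$ elements of $Q$, which gives (\ref{eq:balance}).
\end{proof}

The digraph $D_B$ may be dense, so we never write it down. Instead we search it by rank queries, as is done for matroid intersection in \cite{CLSSW,BMNT}.

\begin{Lem}
\label{lem:search}
The strong components of $D_B$ in topological order, and the data for an exchange along a shortest path between two given vertices, can be found in $O(|W|h^2w_0^3)$ time.
\end{Lem}
\begin{proof}
A breadth-first search finds the path. Two depth-first searches, one with the arcs reversed, find the ordered components \cite{Sharir}. Each search keeps a shrinking set $U$ of unvisited vertices, and repeatedly asks for an out-neighbor (or in-neighbor) in $U$ of a vertex $v\notin U$. Every answer discovers a vertex or finishes one, so there are $O(|W|)$ queries. It suffices to answer each in $O(h^2w_0^3)$ time.

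A column uses only columns of its own block, so we treat each block $[I\ N_i]$ separately, restricting $B$ and $E(\cdot)$ to it. On the cotree of $N_i$ we store all summaries for the three sets
$$
B,\qquad B\setminus E(U),\qquad B\cup E(U).
$$
Initialization costs $O(|W|w_0^3)$, and removing a vertex from $U$ costs $O(hw_0^3)$.

Let $e$ be a column owned by $v$, let $t$ be a node, and put $Y=E(U\cap W_t)$. If $e\notin B$, then $e$ uses a column of $Y$ exactly when $(B\setminus Y)\cup\{e\}$ is independent. If $e\in B$, then a column of $Y$ uses $e$ exactly when $(B\cup Y)\setminus\{e\}$ has rank $|W|$.

Consider a node off the two paths from $t$ and $v$ to the root. On the columns owned by its leaves, the tested set agrees with $B\setminus E(U)$ or $B\cup E(U)$ if the node is below $t$, and with $B$ otherwise. So a test needs only $O(h)$ new summaries. Testing at the root decides whether $e$ supplies a neighbor in $U$. If it does, $O(h)$ further tests lead down to such a neighbor, and two more rank computations identify the column involved.
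\end{proof}

The procedure \texttt{Split} tries $\ell=1,2,4,\dots$ in turn. For each $\ell$ it makes $\Theta(\log n)$ independent runs of \texttt{Walk}, abandoning any run that needs more than $\ell$ iterations. It returns the output of the first completed run.

\begin{Lem}
\label{lem:split}
Let $N=N_1+N_2$. The set $S$ returned by \texttt{Split} satisfies \textup{(\ref{eq:balance})}. With high probability the running time is $O(k^8|W|\log^6n)$ and
$$
\rank N[S,W\setminus S]+\rank N[W\setminus S,S]\le\kappa .
$$
\end{Lem}
\begin{proof}
Let $\ell$ be the power of two with $128k^2\le\ell<\kappa$. By Lemma~\ref{lem:walk} and Markov's inequality, each run with this limit completes with probability at least $1/2$. So with high probability no larger limit is tried. Then the sum of the two ranks is at most $f(S)\le\kappa$. There are $O(k^2\log n)$ searches, each costing $O(|W|h^2w_0^3)=O(k^6|W|\log^5n)$.
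\end{proof}

\section{Constructing the cotree}
\label{sec:build}

There is an apparent circularity, since \texttt{Split} needs cotrees in order to run quickly. However, the rank of the cut it returns does not depend on their dimensions. We can therefore add pieces repeatedly without any loss accumulating.

\begin{Lem}
\label{lem:merge}
From admissible cotrees for two pieces $N_1,N_2$ on $W$ we can compute a cotree for $N=N_1+N_2$. With high probability it is compact and the time is $O(k^8|W|\log^7n)$.
\end{Lem}
\begin{proof}
We build a new tree from the top down. At a node $t$ with $|W_t|\ge2$, apply \texttt{Split} to the restrictions of $N_1,N_2$ to $W_t$, with target $W_t$. Give $t$ children $a,b$ with $W_a=S$ and $W_b=W_t\setminus S$. Use Lemma~\ref{lem:factor} to write
$$
N[W_a,W_b]=P_aP_b^T,\qquad N[W_b,W_a]=P'_bP_a'^T ,
$$
and Lemma~\ref{lem:ops}(a) to restrict the two cotrees to $W_a$ and to $W_b$. By (\ref{eq:balance}) the new tree has height at most $h$. The sets at any one depth are disjoint, so Lemma~\ref{lem:split} gives the time bound.

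Let $Z$ have one block of columns for each depth $j<h$. For each interior node $t$ of depth $j$, place $[P_a\ P'_a]$ in rows $W_a$ and $[P_b\ P'_b]$ in rows $W_b$ of block $j$. Fill the remaining positions with zeros. With high probability no block needs more than $\kappa$ columns. Then (\ref{eq:cotree}) holds with diagonal $0$--$1$ matrices: $C_{ab}$ selects the columns occupied by $P_a,P_b$, and $C_{ba}$ selects those occupied by $P'_a,P'_b$. The diagonal of $N$ is the sum of the given diagonals.
\end{proof}

For $R\subseteq V$, let $M_R$ be $M$ with the rows outside $R$ set to zero. A \emph{plan} for $R$ is a decomposition of $V$ with a set $X_t$ at each node, satisfying two conditions.
\begin{enumerate}
\item At the root $X_t=R$, and $X_a\subseteq X_t$ whenever $a$ is a child of $t$.
\item For each child $a$ of $t$, the matrix $M[X_t\setminus X_a,V_a]$ is given as a product $PP'^T$, where $P,P'$ have at most $w_0$ columns.
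\end{enumerate}
A plan also lists the entries of $M[X_t,V_t]$ at each leaf $t$. Its \emph{size} is $\sum_t(|X_t|+|V_t|)$.

\begin{Lem}
\label{lem:plan}
From a plan for $R$ of size $\sigma$ we can compute a cotree for $M_R$. With high probability it is compact and the time is $O(k^8\sigma\log^7n)$.
\end{Lem}
\begin{proof}
Let $N^{(t)}$ be the piece on $X_t\cup V_t$ with rectangle $X_t\times V_t$. At the root this is $M_R$. We compute compact cotrees for these pieces from the bottom up. At a leaf, $N^{(t)}$ has at most one nonzero column, so any balanced tree carries a cotree of dimension two.

Let $t$ have children $a,b$. Then $N^{(t)}$ is the sum of the two pieces on $X_t\cup V_t$ with rectangles $X_t\times V_a$ and $X_t\times V_b$. The first arises from $N^{(a)}$ by padding and adding the product in condition (2), so Lemma~\ref{lem:ops}(b) gives it an admissible cotree. The second is treated in the same way. Now apply Lemma~\ref{lem:merge}.
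\end{proof}

A plan of size $O((n+m)\log n)$ is easy to find. To get smaller plans for dense matrices we sample rows, using an argument modeled on the sampling lemma of Karger, Klein and Tarjan \cite{KKT}.

\begin{Lem}
\label{lem:sample}
Fix $R\subseteq V$, and let $R'$ contain each vertex of $R$ independently with probability $1/2$. With high probability, the following holds for all nonempty $Y\subseteq V$ at once. Only $O(|Y|\log n)$ vertices $u\in R$ have $M[u,Y]$ outside the row space of $M[R'\setminus Y,Y]$.
\end{Lem}
\begin{proof}
Fix $Y$ with $|Y|=y$, and toss the coins for the vertices of $R\setminus Y$ one at a time. Call $u$ \emph{fresh} if $M[u,Y]$ is outside the span of the corresponding rows chosen so far. This is decided before the coin for $u$ is tossed. Each vertex counted in the statement is fresh or lies in $Y$.

Choosing a fresh vertex raises the dimension of the span, so at most $y$ fresh vertices are chosen. Hence the probability of having $s$ or more fresh vertices is at most the probability that $s$ fair coins show at most $y$ heads. By Markov's inequality applied to $2^{-\text{heads}}$, this is at most $2^y(3/4)^s$. For a suitable $s=O(y\log n)$ it is at most $n^{-(c+2)y}$. Sum over the at most $n^y$ sets of each size $y$.
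\end{proof}

\begin{Thr}
\label{thr:cotree}
Let $M$ be a symmetric matrix over $\F$ of rank-width at most $k$, given by its $m$ nonzero entries.
\begin{enumerate}
\item[(a)] There is an algorithm whose output is always a cotree for $M$. With high probability the cotree is compact and the time is $O(k^8(n+m)\log^8n)$.
\item[(b)] If $\F$ is $\Real$ or $GF(2)$, there is an algorithm that, with high probability, outputs a compact cotree for $M$ in $O(m+k^8n\log^{10}n)$ time.
\end{enumerate}
\end{Thr}
\begin{proof}
(a) Take a decomposition of $V$ of height $\lceil\log_2n\rceil$. Put $X_t=V$ at the root, and $X_t=\{u:M[u,V_t]\ne0\}$ elsewhere. These sets are found by merging sorted lists. The matrices in condition (2) are zero, and the sets $X_t$ at any one positive depth have total size at most $m$. So this is a plan for $V$ of size $O((n+m)\log n)$, and Lemma~\ref{lem:plan} applies.

(b) Let $R_0=V$, and let $R_{j+1}$ keep each vertex of $R_j$ independently with probability $1/2$. With high probability $R_j$ is empty for some $j=O(\log n)$, and the conclusion of Lemma~\ref{lem:sample} holds for every consecutive pair. Starting from the zero matrix, we compute compact cotrees for the matrices $M_{R_j}$ in decreasing order of $j$.

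Consider one round, with $R=R_j$ and $R'=R_{j+1}$. We have a compact cotree for $M_{R'}$, and we make a plan for $R$ on the same tree. Let $L_t\subseteq\F^{V_t}$ be the row space of $Z_t^T$. Put $X_t=R$ at the root, and elsewhere
$$
X_t=\{u\in R: M[u,V_t]\notin L_t\}.
$$
If $a$ is a child of $t$, restriction to $V_a$ maps $L_t$ onto $L_a$, so $X_a\subseteq X_t$. Let $P_a$ consist of the nonzero rows of the reduced row echelon form of $Z_a^T$, with pivot columns $Y_a\subseteq V_a$. Then $|Y_a|\le w_0$, and $u\in R$ lies outside $X_a$ exactly when
\begin{equation}
\label{eq:test}
M[u,V_a]=M[u,Y_a]\,P_a .
\end{equation}
This gives the products required in condition (2). All the echelon forms together cost $O(nhw_0^2)$.

If $u\in R'\setminus V_t$, then $u\in V_a$ and $V_t\subseteq V_b$ for some siblings $a,b$, and (\ref{eq:cotree}) gives $M[u,V_t]=Z_uC_{ab}Z_t^T\in L_t$. Thus $L_t$ contains the row space of $M[R'\setminus V_t,V_t]$. Lemma~\ref{lem:sample} covers every $Y$, so it applies to $Y=V_t$ although the tree depends on $R'$. It gives $|X_t|=O(|V_t|\log n)$, and the plan has size $O(n\log^2n)$.

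We compute the sets from the top down, testing (\ref{eq:test}) only for $u\in X_t$ and children $a$ of $t$. This makes $O(n\log^2n)$ tests. Over $\Real$, choose $g\in\{1,\dots,\lceil n^{c+3}\rceil\}^V$ uniformly, and replace (\ref{eq:test}) by the scalar test
\begin{equation}
\label{eq:finger}
M[u,V_a]\,g[V_a]=M[u,Y_a]\,\bigl(P_a\,g[V_a]\bigr).
\end{equation}
A fixed nonzero linear form vanishes at $g$ with probability at most $n^{-c-3}$. There are fewer than $2n^2$ pairs $(u,a)$, so with high probability the two tests always agree. Over $GF(2)$, we get the same guarantee from $O(\log n)$ independent random vectors, stored in $O(1)$ words per coordinate and processed together.

Let $m_j$ be the number of nonzero entries in the rows $R_j$. In $O(m_j+n)$ time we bucket sort these rows by the left-to-right order of the leaves, and form the prefix sums of the terms $M[u,v]g[v]$ in each row. Each $V_a$ is an interval in this order, so binary search gives the left side of (\ref{eq:finger}), or any entry of these rows, in $O(\log n)$ time. The vector $P_ag[V_a]$ is computed once for each node. Hence a test costs $O(w_0\log n)$. Together with Lemma~\ref{lem:plan}, the round takes $O(m_j+k^8n\log^9n)$ time.

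Finally, $m_j/n$ is a sum of independent random variables in $[0,1]$, with total mean $\mu=2^{-j}m/n$. Hence $\mathbb E\exp(m_j/n)\le\exp(2\mu)$, and with high probability $m_j\le2^{1-j}m+O(n\log n)$. Summing over the $O(\log n)$ rounds completes the proof.
\end{proof}

\section{Diagonalizing $M+xI$}
\label{sec:diag}

To make the cost for each $x$ independent of $k$, we replace the cotree by a weighted path with the same spectrum as $M$. We use the following standard bounds for polynomials of degree at most $n$ \cite[Chs.~8, 9, 11, 14]{GG}. Products and truncated power series inverses cost $O(n\log^2n)$ field operations. The list of all quotients in the Euclidean algorithm costs $O(n\log^3n)$, and so does the squarefree factorization in characteristic zero.

\begin{Lem}
\label{lem:charpoly}
Given a compact cotree for $M$, its characteristic polynomial can be computed in $O(k^6n\log^6n)$ time.
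\end{Lem}
\begin{proof}
Write $M_t=M[V_t,V_t]$ and $n_t=|V_t|$. Over the power series ring $\F[[s]]$ define
$$
p_t=\det(I-sM_t),\qquad G_t=sZ_t^T(I-sM_t)^{-1}Z_t .
$$
By Cramer's rule, $p_t$ and the entries of $p_tG_t$ are polynomials of degree at most $n_t$. We compute them from the bottom up. At a leaf $v$ they are $1-sM[v,v]$ and $sZ_v^TZ_v$.

Let $t$ have children $a,b$, and put
$$
\hat M=M_a\oplus M_b,\qquad \hat Z=Z_a\oplus Z_b,\qquad G=G_a\oplus G_b,\qquad
C=\begin{bmatrix}0&C_{ab}\\C_{ba}&0\end{bmatrix}.
$$
Then $M_t=\hat M+\hat ZC\hat Z^T$, so that $(I-sM_t)(I-s\hat M)^{-1}\hat Z=\hat Z(I-CG)$. From these relations and the identity $\det(I-XY)=\det(I-YX)$ we obtain
$$
p_t=p_ap_b\det(I-CG),\qquad
G_t=\begin{bmatrix}I&I\end{bmatrix}G\,(I-CG)^{-1}\begin{bmatrix}I\\I\end{bmatrix}.
$$
We evaluate these modulo $s^{n_t+1}$, which determines $p_t$ and $p_tG_t$ exactly. Since $p_a(0)=p_b(0)=1$, the polynomials of the children give $G$ to this precision. Since $I-CG\equiv I\pmod s$, all pivots in Gaussian elimination on $I-CG$ are units. So node $t$ costs $O(w_0^3n_t\log^2n)$, and $\sum_tn_t\le(h+1)n$. The characteristic polynomial is $x^np_t(1/x)$, where $t$ is the root.
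\end{proof}

The construction in the next lemma is classical; see Schmeisser \cite{Schm}.

\begin{Lem}
\label{lem:path}
Let $M$ be real. From its characteristic polynomial we can compute, in $O(n\log^3n)$ time, numbers $a_i$ and $b_i\ge0$ $(1\le i\le n)$ with the following property. The symmetric tridiagonal matrix $J$ with $J[i,i]=a_i$ and $J[i-1,i]=\sqrt{b_i}$ has the same spectrum as $M$.
\end{Lem}
\begin{proof}
The polynomial $p(x)=\det(xI+M)$ has real roots. Write $p=g_1g_2\cdots$, where $g_j$ is monic and squarefree, and its roots are the roots of $p$ of multiplicity at least $j$. The $g_j$ are partial products of the factors in the squarefree factorization, and their degrees sum to $n$, so they can be found within the time bound. We build one tridiagonal block for each nonconstant $g_j$, and put $b_i=0$ where a block starts.

Let $g=g_j$ have degree $\ell$. Put $f_\ell=g$ and $f_{\ell-1}=g'/\ell$, whose roots strictly interlace. Suppose that $i\ge2$ and that $f_i,f_{i-1}$ are monic, of degrees $i,i-1$, with strictly interlacing real roots. The remainder of $f_i$ modulo $f_{i-1}$ agrees with $f_i$ at the roots of $f_{i-1}$. It therefore alternates in sign on these roots and is negative at the largest one. So
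$$
f_i=(x+a_i)f_{i-1}-b_if_{i-2},
$$
where $b_i>0$ and $f_{i-2}$ is monic of degree $i-2$, with roots strictly interlacing those of $f_{i-1}$. The process ends with $f_1=x+a_1$ and $f_0=1$. This is the recurrence for the leading principal minors of $xI+J$, so the block has determinant $g$.

The $f_i$ are scalar multiples of the ordinary Euclidean remainders $r_i$, where $r_\ell=f_\ell$, $r_{\ell-1}=f_{\ell-1}$ and $r_i=q_ir_{i-1}+r_{i-2}$, with $r_{-1}=0$. Let $\lambda_i$ and $\gamma_i$ be the leading coefficients of $r_i$ and $q_i$. Then $\lambda_{i-1}=\lambda_i/\gamma_i$, $x+a_i=q_i/\gamma_i$ and $b_i=-\lambda_{i-2}/\lambda_i$. Hence the quotients determine the block in $O(\ell)$ further steps.
\end{proof}

It remains to diagonalize $J+xI$. The procedure in Figure~\ref{fig:diag} is essentially the tree algorithm of Jacobs and Trevisan \cite{JT}, applied to a weighted path. It takes no square roots.

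\begin{figure}[ht]
\begin{tabbing}
xxxx\=xxxx\=xxxx\=\kill
\>\texttt{DiagonalizePath}$(a_1,\dots,a_n,b_1,\dots,b_n,x)$\\
\>$d_j\leftarrow a_j+x$ for all $j$;\quad $i\leftarrow1$\\
\>\textbf{while} $i<n$\\
\>\>\textbf{if} $b_{i+1}=0$ \textbf{then} $i\leftarrow i+1$\\
\>\>\textbf{else if} $d_i\ne0$ \textbf{then} $d_{i+1}\leftarrow d_{i+1}-b_{i+1}/d_i$;\quad $i\leftarrow i+1$\\
\>\>\textbf{else} $d_i\leftarrow1$;\quad $d_{i+1}\leftarrow-1$;\quad $i\leftarrow i+2$\\
\>\textbf{return} $\operatorname{diag}(d_1,\dots,d_n)$
\end{tabbing}
\caption{The computation for one value of $x$.}
\label{fig:diag}
\end{figure}

\begin{Thr}
\label{thr:main}
Let $M$ be a real symmetric matrix of order $n$ and rank-width at most $k$, given only by its $m$ nonzero entries. With high probability, in
$$
O(m+k^8n\log^{10}n)
$$
time we can compute $2n$ numbers from which, for every $x\in\Real$, \texttt{DiagonalizePath} produces a diagonal matrix congruent to $M+xI$. Each call is deterministic and uses $O(n)$ time and space, with absolute constants.

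There is also a version of the preprocessing that never returns a wrong answer, and that takes $O(k^8(n+m)\log^8n)$ time with high probability.
\end{Thr}
\begin{proof}
Apply the appropriate part of Theorem~\ref{thr:cotree}, followed by Lemmas~\ref{lem:charpoly} and~\ref{lem:path}. The real symmetric matrices $J$ and $M$ have the same spectrum, so $J=P^TMP$ for an orthogonal $P$. Then $J+xI=P^T(M+xI)P$ for every $x$.

We claim that whenever the loop condition is tested, $J+xI$ is congruent to the direct sum of $\operatorname{diag}(d_1,\dots,d_{i-1})$ and the tridiagonal matrix with diagonal $d_i,\dots,d_n$ and off-diagonal entries $\sqrt{b_{i+1}},\dots,\sqrt{b_n}$. This is true initially. In the first branch, row $i$ is already diagonal. The second branch takes the Schur complement of the pivot $d_i$. In the third branch we pivot on
$$
\begin{bmatrix}0&\sqrt{b_{i+1}}\\\sqrt{b_{i+1}}&d_{i+1}\end{bmatrix}.
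$$
This block has negative determinant, so it is congruent to $\operatorname{diag}(1,-1)$. The lower right entry of its inverse is zero, so taking the Schur complement leaves the later rows unchanged. This proves the claim, and the loop runs fewer than $n$ times.
\end{proof}

\section{Locating eigenvalues}
\label{sec:locating}

By Sylvester's Law of Inertia, congruent real symmetric matrices have equally many positive, zero and negative eigenvalues. So the signs returned for $x=-a$ count the eigenvalues of $M$ above, at and below $a$. As in \cite{JTT}, two calls count the eigenvalues in an interval.

\begin{Cor}
After the preprocessing of Theorem~\ref{thr:main}, the multiplicity of any real number as an eigenvalue of $M$, and the number of eigenvalues of $M$ in any interval, can be found in $O(n)$ time. The preprocessing also yields the characteristic polynomial of $M$.
\end{Cor}

\begin{Ex}
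Let $G$ be a graph of clique-width $k$, given by its edges. Cut-ranks ignore the diagonal and are unchanged when the matrix is negated. So the corollary applies, with this $k$, to the adjacency, Laplacian and signless Laplacian matrices of $G$.
\end{Ex}

\begin{Rem}
F\"urer \cite{Furer} computed the characteristic polynomial of a threshold graph in nearly linear time, and asked about cographs and graphs of bounded clique-width. The corollary treats such graphs when they are given by their edges. If a slick $k$-expression \cite{FHJT} is given instead, neither randomness nor the term $m$ is needed. Some subexpression contains between a third and two thirds of the vertices. Finding the outside neighbors of one vertex of each label factors the corresponding cut through $k$ columns, and pruning the parse tree gives expressions for the two sides. Arranging the factors as in Lemma~\ref{lem:merge} gives a compact cotree. By Lemma~\ref{lem:charpoly}, the characteristic polynomial is then found in $n(k\log n)^{O(1)}$ time in total.
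\end{Rem}

\section{Approximating rank-width}
\label{sec:width}

By (\ref{eq:cotree}), the columns of $M[V_t,V\setminus V_t]$ lie in the column space of $Z_t$. So the tree of a compact cotree already has width $O(k^2\log n)$. We remove the logarithm by also splitting a column basis of each cut whose rank gets large, in the manner of Oum and Seymour \cite{OS}.

\begin{Thr}
\label{thr:width}
Let $M$ be a symmetric matrix over $\F$ of rank-width at most $k$. With high probability, a decomposition of width at most $6400k^2$ and height $O(\log n)$ can be found in $O(k^8(n+m)\log^8n)$ time. If $\F$ is $\Real$ or $GF(2)$, it can be found in $O(m+k^8n\log^{10}n)$ time.
\end{Thr}
\begin{proof}
Compute a compact cotree for $M$ by Theorem~\ref{thr:cotree}. We build the decomposition from the top down. For the current set $X$ we keep a column basis $Y\subseteq V\setminus X$ of $M[X,V\setminus X]$, with $|Y|=\rho(X)\le25\kappa$. We also keep the restriction of the cotree to $W=X\cup Y$. Initially $X=V$ and $Y=\emptyset$.

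If $|X|\ge2$, apply \texttt{Split} to the pieces $M[W,W]$ and $0$. Use the target $X$ if $|Y|\le24\kappa$, and the target $Y$ otherwise. Let $S$ be either side of the resulting cut of $W$, and let $X'=X\cap S$ be the corresponding child. The columns of $M[X',V\setminus X]$ are spanned by those indexed by $Y$, and $W\setminus X'=(W\setminus S)\cup(Y\cap S)$. Hence, with high probability,
$$
\rho(X')=\rank M[X',W\setminus X']\le\kappa+|Y\cap S| .
$$
With target $X$, this is at most $25\kappa$, and (\ref{eq:balance}) gives $0<|X'|\le11|X|/12$. With target $Y$, (\ref{eq:balance}) gives
$$
\rho(X')\le\kappa+\tfrac{11}{12}\cdot25\kappa<24\kappa<\rho(X).
$$
In that case neither child equals $X$, so both are nonempty, and the next split of either child uses the first kind of target.

Lemma~\ref{lem:factor} finds a column basis $Y'$ of $M[X',W\setminus X']$, which is also one of $M[X',V\setminus X']$. As $X'\cup Y'\subseteq W$, we can restrict the cotree and continue.

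The width is at most $25\kappa=6400k^2$, and the height is at most $2h+1$. Since $|W|\le2|X|$, Lemma~\ref{lem:split} shows that each depth costs $O(k^8n\log^6n)$. The total is dominated by the time in Theorem~\ref{thr:cotree}.
\end{proof}

The usual rank-width of a graph is that of its adjacency matrix over $GF(2)$. Theorem~\ref{thr:width} is thus a randomized counterpart, for rank-width, of the treewidth approximation in \cite{FLPSW}.

\end{document}
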